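\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pow}{\mathcal{P}(\omega)}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\up}{{\uparrow}}

\title{Computable de Finetti measures on represented spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the computable de~Finetti theorem of Freer and Roy from the reals
to general data types. On every computable $T_0$ space, Hausdorff or not,
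the distribution of an exchangeable sequence and its de~Finetti measure are
computable from one another. On every countably separated represented
space, and so at every finite type, the de~Finetti measure is computable
from any sampler for the sequence. The elimination of mutable state has an
exact boundary: for an admissibly represented space $S$, it can be carried
out on $\R\times S$, relative to some oracle, if and only if $S$ is second
countable. We also construct an exchangeable sequence of random polynomials
that has a computable sampler and a computable de~Finetti measure, but that
no stateless program generates.
\end{abstract}

\section{Introduction}

De~Finetti's theorem describes an exchangeable sequence as the outcome of
a two-stage experiment. A probability measure $\nu$, the \emph{directing
random measure}, is drawn once, and the terms are then drawn independently
from $\nu$. The distribution $\mu$ of $\nu$ is the \emph{de~Finetti
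measure}. Freer and Roy \cite{FR} proved that, for real-valued sequences,
$\mu$ and the distribution $\chi$ of the sequence are computable from one
another. They deduced that a program which generates such a sequence by
updating its state can be rewritten as one that never does so.

Programs also return sets, streams, functions, and unfinished results.
This paper asks for which data types the two conclusions hold, and finds
that the answers differ. Both hold on all computable topological spaces,
including the non-Hausdorff spaces that model partial computation. The
de~Finetti measure remains computable from a sampler on a far larger class
of spaces, with no countable basis. The program transformation does not
survive: in the presence of a real coordinate, it exists exactly when the
space is second countable.

The main step of the positive result expresses $\mu(\cU)$, for an open set
$\cU$ of measures, as a minimum over an effectively compact family of
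couplings. The main step of the negative result reads off a countable basis
from the behavior of any program transformation.

\subsection{Computable Probability Theory}

We work in the type-2 theory of effectivity \cite{Weihrauch}, with the
representations of measures and of probabilistic processes due to
Schr\"oder \cite{Schroder} and Schr\"oder and Simpson \cite{SS}.

Freer and Roy suggested extending their theorem to computable Polish
spaces, in order to treat random sets. Hoyrup \cite{Hoyrup} placed it
within the study of ergodic decompositions on Cantor space, and showed that
the decomposition is computable for effectively compact classes of ergodic
measures. Our use of effective compactness follows that work and
\cite{GHR}. Ackerman, Avigad, Freer, Roy, and Rute \cite{AAFRR} treated
exchangeable graphs. They showed that a graphon is computable in cut
distance from the distribution it induces, but that the conditional
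independence structure need not be computable. We find a separation of this
kind for sequences.

These results concern metrizable spaces. Heunen, Kammar, Staton, and Yang
\cite{HKSY} proved a de~Finetti theorem for quasi-Borel spaces, which
include higher types, but their theorem is not effective. Young
\cite{Young} recently described the extension of \cite{FR} to semimeasures
on strings as open. To our knowledge, no computable de~Finetti theorem was
known for non-Hausdorff spaces or for spaces without a countable basis.

\section{de~Finetti's Theorem}

A \emph{represented space} is a set $S$ with a partial surjection
$\rho\colon\omega^\omega\rightharpoonup S$. We call $p$ a \emph{name} of
$\rho(p)$, and give $S$ the final topology of $\rho$ and its Borel sets.
For a string $w\in\omega^{<\omega}$, let $[w]$ be the set of its infinite
extensions, and let $\rho[w]$ be the image of $[w]\cap\dom\rho$. For a set
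$W$ of strings, $[W]$ and $\rho[W]$ are the corresponding unions.

The space $S$ is \emph{countably separated} if countably many Borel sets
distinguish its points. This holds if $S$ is second countable and $T_0$. It
also holds if $S$ is Hausdorff, since the closures of the sets $\rho[w]$
then distinguish points.

All probability spaces are complete. We use two classical facts
\cite[Thms.~21.10 and 18.1]{Kechris}: analytic sets are universally
measurable, and an analytic relation has a universally measurable selector
on its domain.

\begin{definition}
A sequence $X=(X_i)_{i\ge1}$ of random elements of $S$ is
\emph{exchangeable} if its distribution on the product $\sigma$-algebra is
invariant under finite permutations. It \emph{has random names} if
$X_i=\rho(P_i)$ a.s., for random elements $P_i$ of $\omega^\omega$ that lie
a.s.\ in a $\sigma$-compact set $K\subseteq\dom\rho$.
\end{definition}

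The output of a program always has random names. If $S$ is countably
separated and $\dom\rho$ is analytic, then every sequence has them, by
measurable selection and inner regularity. Some such assumption is needed
even classically, as Dubins and Freedman \cite{DuF} showed. The names
$P_i$ need not be exchangeable, but they can be replaced, noneffectively,
by names that are.

\begin{proposition}[de~Finetti]\label{classical}
Let $S$ be countably separated, and let $X$ be exchangeable with random
names in $K$. There is an exchangeable sequence $Q$ in $K$, with each $Q_i$
a function of $X_i$, such that $\rho(Q_i)=X_i$ a.s. If $\tilde\nu$ is the
directing random measure of $Q$, then $\nu:=\rho_*\tilde\nu$ is the a.s.\
unique directing random measure of $X$.
\end{proposition}

\begin{proof}
Fix a Borel injection $\iota\colon S\to2^\omega$. By measurable selection,
there are a Borel set $D$ with $\iota(X_1)\in D$ a.s.\ and a Borel map
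$\gamma\colon D\to K$ such that $\iota\rho\gamma$ is the identity. Put
$Q_i:=\gamma\iota(X_i)$. De~Finetti's theorem for Polish spaces
\cite[Chap.~1.1]{Kallenberg} gives an a.s.\ unique $\tilde\nu$, which is
concentrated on $K$, and $\rho_*\tilde\nu$ directs $X$. Any $\nu'$ that
directs $X$ is concentrated on $\iota^{-1}D$, where $\rho\gamma\iota$ is
the identity, and $(\gamma\iota)_*\nu'$ directs $Q$. Hence $\nu'=\nu$ a.s.
\end{proof}

The same $\gamma$ serves every sequence with the distribution $\chi$ of
$X$, so $\chi$ determines the distribution $\mu$ of $\nu$. Write
$\hat\nu_n:=\frac1n\sum_{i\le n}\delta_{X_i}$. Conditioning on $\nu$ gives,
for each measurable set $B$,
\begin{equation}\label{variance}
\E\bigl(\hat\nu_n(B)-\nu(B)\bigr)^2\le\frac1{4n}.
\end{equation}
The same bound holds for $Q$ and $\tilde\nu$.

\subsection{Examples}\label{examples}

Let $\Pow$ be the set of subsets of $\omega$, each named by its
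enumerations. A program that lists a random set, without ever announcing
that it has finished, produces a random element of $\Pow$. Similarly, a
program that may stop printing produces a random element of
$2^{\le\omega}$, the space of finite and infinite strings. The probability
measures on $2^{\le\omega}$ are the semimeasures of total mass one.

On such spaces, lower bounds on moments do not suffice to compute $\mu$.
Suppose that each call halts with probability $\theta$, and that only
halting is observable. Replacing $\theta=1/2$ by a $\theta$ that is uniform
on $\{0,1\}$ decreases no moment, yet it lowers $\Pr\{\theta>1/4\}$ from
$1$ to $1/2$. We therefore do not follow the moment method of \cite{FR}.

Two Hausdorff spaces without a countable basis will be important. The first
is the space $\R[x]$ of real polynomials. A name is an upper bound on the
degree, followed by a list whose $j$th entry approximates the coefficients
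to within $2^{-j}$. The second is the space $C(\omega^\omega,\omega)$ of
continuous functionals of type two. A name of a functional lists pairs
$(\sigma,b)$, where the functional equals $b$ on $[\sigma]$, such that the
sets $[\sigma]$ cover $\omega^\omega$.

\subsection{The Computable de~Finetti Theorem}

The notions in the following statements are defined in
Section~\ref{representations}. Informally, a \emph{sampler} turns coin
flips into a name of the whole sequence. A \emph{stateless sampler} computes
each term by the same rule, from one shared stream of coins and a fresh
stream of its own.

\begin{theorem}[Computable de~Finetti]\label{main}
Let $S$ be a countably separated represented space. Let $\chi$ be the
distribution of an exchangeable sequence in $S$ with random names, and let
$\mu$ be its de~Finetti measure.
\begin{enumerate}
\item[(a)] $\chi$ is computable relative to $\mu$.
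\item[(b)] $\mu$ is computable relative to any sampler for $\chi$, by an
algorithm that does not depend on $S$.
\item[(c)] $\mu$ is computable relative to $\chi$ if $S$ is a computable
topological space. The same holds if $\dom\rho$ is analytic and there is a
computable injection $S\to[0,1]^\omega$.
\end{enumerate}
There is a countable Hausdorff represented space on which the map
$\chi\mapsto\mu$ is not computable relative to any oracle.
\end{theorem}

For $S=\R$, parts (a) and (c) are the theorem of \cite{FR}. They also cover
all computable Polish spaces, all effectively given Scott domains, and
$\R[x]$. The case $S=2^{\le\omega}$ is one precise form of the extension
proposed in \cite{Young}. Part (b) covers every finite type over $\omega$
and $\R$, since these spaces are Hausdorff. The last assertion shows that
the sampler in (b) cannot in general be replaced by $\chi$.

We say that a space \emph{admits elimination of state} if a single
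operator, computable relative to some oracle, maps every sampler of an
exchangeable sequence in that space to a stateless sampler with the same
distribution.

\begin{theorem}[Elimination of state]\label{state}\mbox{}
\begin{enumerate}
\item[(a)] On a computable topological space, a stateless sampler for
$\chi$ is computable relative to $\chi$, for every $\chi$ as in
Theorem~\ref{main}.
\item[(b)] Let $S$ be admissibly represented. Then $\R\times S$ admits
elimination of state if and only if $S$ is second countable.
\item[(c)] In each of $\R[x]$ and $C(\omega^\omega,\omega)$ there is an
exchangeable sequence that has a computable sampler, and hence a computable
de~Finetti measure, but has no computable stateless sampler.
\end{enumerate}
\end{theorem}

\subsubsection{Outline of the Proof}

When $S$ has a countable basis, a basic open set of measures refers to only
finitely many open subsets of $S$, and \eqref{variance} is enough. In
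general, a name of $\nu$ must account for uncountably many open sets at
once. Moreover, the names $P_i$ may release information ever more slowly as
$i$ grows, so the frequency with which they fall in a cylinder need not
approach anything useful.

We treat these frequencies as one-sided constraints on an unknown random
function $F$. In Section~\ref{estimates} we show that some $F$ satisfying
the constraints names $\nu$, and that every such $F$ dominates a name of
$\nu$. In Section~\ref{proof} we minimize over all of them to compute $\mu$.
Theorem~\ref{state} is proved in Section~\ref{programs}.

\section{Computable Representations}\label{representations}

As in \cite{FR}, an object is \emph{computable relative to} another when
one algorithm converts every name of the second into a name of the first.
Products are represented by interleaving names. The letters $V$ and $W$
denote finite sets of strings, and $c$ denotes a rational.

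\subsection{Representations of Open Sets and Measures}

A set $\cW$ of strings \emph{presents} the open set $U\subseteq S$ if
$[\cW]\cap\dom\rho=\rho^{-1}U$. A name of $U$ is an enumeration of such a
set.

\begin{definition}
A name of a Borel probability measure $\eta$ on $S$ is an enumeration of a
set $N$ of pairs $(W,c)$ such that, whenever $\cW$ presents an open set $U$,
\[
\eta(U)=\sup\{c:(W,c)\in N\text{ for some }W\subseteq\cW\}.
\]
We write $\M(S)$ for the resulting represented space.
\end{definition}

Thus a name of $\eta$ amounts to a procedure that computes $\eta(U)$ from
below, given a name of $U$. This is the canonical representation of
\cite{Schroder}. Two properties follow directly from the definition.
\begin{enumerate}
\item[(N1)] If $(W,c)\in N$, then $c\le\eta(U)$ for each open
$U\supseteq\rho[W]$.
\item[(N2)] If names of $\eta_j$ converge to a name of $\eta$, then
$\liminf_j\eta_j(U)\ge\eta(U)$ for each open $U$.
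\end{enumerate}
If $m$ is concentrated on a $\sigma$-compact subset of $\dom\rho$, then
$\{(W,c):c<m[W]\}$ names $\rho_*m$. In particular, $\nu$ is a random
element of $\M(S)$, and $\mu\in\M(\M(S))$. A name of $\chi$ is a sequence
of names of its marginals $\chi_n\in\M(S^n)$.

\subsection{Computable Topological Spaces}

By a \emph{computable topological space} we mean a $T_0$ space with an
enumerated subbasis, in which a point is named by listing the indices of
all subbasic sets that contain it. We need no effectivity condition on the
subbasis. Equivalently, the space is a subspace of $\Pow$.

Here each $\rho[w]$ is a basic open set. A name of a measure $\eta$ is
therefore equivalent to a list of all true inequalities $\eta(U)>c$, where
$U$ is a finite union of basic open sets. So $\M(S)$ is again a computable
topological space, under the weak topology, and our definitions agree with
those of \cite{FR}. Every admissible representation of a second-countable
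space is equivalent, relative to an oracle, to one of this kind
\cite[Sec.~3.2]{Weihrauch}.

\subsection{Samplers}

A \emph{sampler} is a monotone map $f\colon2^{<\omega}\to\omega^{<\omega}$,
supplied as an oracle, whose limit $f(u)$ is a name for almost every
sequence $u\in2^\omega$ of fair coins. A sampler for $\chi$ produces names
of points of $S^\omega$ with distribution $\chi$. It computes a name of
$\chi$, and by inner regularity it provides random names.

A \emph{stateless sampler} is a map $g$ of the same kind with two
arguments, such that $g(u,v)\in\dom\rho$ for almost every $(u,v)$. It
generates the sequence $(\rho\,g(u,v_i))_{i\ge1}$, where $u,v_1,v_2,\dots$
are independent coin sequences.

The next lemma is an effective form of the comparison between measures and
probabilistic processes in \cite{Schroder,SS}. Its proof is a standard
domain-theoretic construction; compare Jones and Plotkin \cite{JP} and
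Mislove \cite{Mislove}.

\begin{lemma}[Sampling]\label{sampling}
Let $Y\subseteq\Pow$, and let $\eta\in\M(Y)$ be concentrated on an analytic
subset of $Y$. A sampler for $\eta$ is computable relative to $\eta$.
\end{lemma}

\begin{proof}
We may assume that $Y=\Pow$. For a finite family $D$ of finite sets, let
$\up D$ be the open set of supersets of members of $D$. Consider finitely
supported probability measures $\alpha$ on finite sets, with rational
weights. Write $\alpha\le\beta$ if $\alpha(\up D)\le\beta(\up D)$ for all
$D$; this relation is decidable. Call $\alpha$ \emph{certified} if
$\alpha(\up D)<\eta(\up D)$ for every nonempty
$D\subseteq\operatorname{supp}\alpha\setminus\{\emptyset\}$. The certified
measures can be enumerated from a name of $\eta$, and they satisfy
$\alpha\le\eta$.

Take the distribution of $y\cap\{0,\dots,m\}$ for $y\sim\eta$. Round each
positive weight on a nonempty set strictly down to a rational, and move the
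excess to $\emptyset$. The result is certified. For large $m$ and fine
rounding, it approximates any finitely many values $\eta(\up D)$
arbitrarily well, and so it dominates any finitely many given certified
measures. By search we thus find certified $\beta_0\le\beta_1\le\cdots$
with $\beta_n(\up D)\to\eta(\up D)$ for every $D$.

By the max-flow min-cut theorem, $\beta_n\le\beta_{n+1}$ implies that the
two measures have a rational coupling supported on inclusions, which we can
also find by search. Simulate the resulting Markov chain
$y_0\subseteq y_1\subseteq\cdots$ with fair coins, and enumerate its union.
The union lies in $\up D$ with probability
$\lim_n\beta_n(\up D)=\eta(\up D)$, so it has distribution $\eta$.
\end{proof}

\subsection{Integration and Minimization}\label{minimization}

If $f\colon S\to[0,1]$ is lower semicomputable, then so is
\[
\int f\,d\eta=\sup_m\frac1m\sum_{j=1}^m\eta\{f>j/m\},
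\]
uniformly in $\eta$ and in any parameters of $f$.

Let $Z$ be an effectively closed subset of a countable product of copies of
$2^\omega$ and $[0,1]$. Then $\M(Z)$ is effectively compact \cite{GHR}.
Suppose that $\Pi\subseteq\M(Z)$ is nonempty and effectively closed, and
that $A\subseteq Z$ is effectively open, both relative to some data. Then
$\min_{\pi\in\Pi}\pi(A)$ is a c.e.\ real relative to those data. Indeed,
the minimum exceeds $c$ exactly when $\{\pi:\pi(A)>c\}$ and the complement
of $\Pi$ cover $\M(Z)$.

\section{Upper Estimates of the Directing Measure}\label{estimates}

Let $\cF$ be the set of functions $F$ from finite sets of strings to
$[0,1]$ such that $F(W)\le F(W')$ whenever $[W]\subseteq[W']$. It is an
effectively closed subset of a Hilbert cube. We say that $F$ \emph{codes}
$\eta\in\M(S)$ if
\[
\sup_{W\subseteq\cW}F(W)=\eta(U)\qquad\text{whenever $\cW$ presents $U$.}
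\]
In this case every enumeration of $\{(W,c):c<F(W)\}$ is a name of $\eta$.

Let $\mathcal A$ present an open set $\cU\subseteq\M(S)$, so that the
members of $\mathcal A$ are finite lists of pairs $(W,c)$. Let $\Acc$ be
the set of $F\in\cF$ such that some member of $\mathcal A$ lists only pairs
with $c<F(W)$. This set is effectively open relative to $\mathcal A$, and
it is closed under increasing $F$. Any such finite list extends to an
enumeration of $\{(W,c):c<F(W)\}$. Hence
\begin{equation}\label{accept}
\text{if $F$ codes $\eta$, then}\qquad F\in\Acc\iff\eta\in\cU.
\end{equation}

\begin{definition}
Let $(P_i)$ be random names for $X$, and put
$\hat F_n(W):=\frac1n\#\{i\le n:P_i\in[W]\}$. A random element $F$ of $\cF$
on the same probability space is an \emph{upper estimate} if
\begin{equation}\label{upper}
\E\bigl(\hat F_n(W)-F(W)\bigr)^+\le n^{-1/2}\qquad\text{for all $n$ and $W$.}
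\end{equation}
\end{definition}

\begin{theorem}[Upper estimates]\label{key}
Let $X$ be as in Proposition~\ref{classical}. Some upper estimate $F_0$
codes $\nu$ almost surely, and so $\Pr\{F_0\in\Acc\}=\mu(\cU)$. Every upper
estimate $F$ satisfies $\Pr\{F\in\Acc\}\ge\mu(\cU)$.
\end{theorem}

\begin{proof}
Let $Q$ and $\tilde\nu$ be as in Proposition~\ref{classical}, and write $K$
as an increasing union of compact sets $K_n$. The set
$\{(p,q)\in K^2:\rho(p)=\rho(q)\}$ is Borel, because $S$ is countably
separated, and it contains each $(P_i,Q_i)$ a.s. By inner regularity it has
compact subsets $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ such that
$\Gamma_n$ contains the diagonal of $K_n$ and
\[
\Pr\{(P_i,Q_i)\notin\Gamma_n\}\le1/n\qquad\text{for }i\le n.
\]

We first construct $F_0$. Define
\[
B_W:=\{q:(p,q)\in\Gamma_n\text{ for some $n$ and some }p\in[W]\},
\qquad F_0(W):=\tilde\nu(B_W).
\]
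The set $B_W$ is $\sigma$-compact, it increases with $[W]$, and
$K\cap[W]\subseteq B_W\subseteq\rho^{-1}\rho[W]$. Therefore $F_0$ codes
$\nu$ whenever $\tilde\nu(K)=1$. Almost surely, $P_i\in[W]$ implies
$Q_i\in B_W$. So \eqref{upper} holds for $F_0$, by \eqref{variance} applied
to $Q$ and $B_W$.

Now let $F$ be any upper estimate. Fix a compact set of the form
$L=K_j\cap[V]$, and define
\[
L_n:=\{p:(p,q)\in\Gamma_n\text{ for some }q\in L\},\qquad
G_n:=\inf\{F(W):[W]\supseteq L_n\}.
\]
Each $L_n$ is a compact subset of $K$, and $\rho(L_n)\subseteq\rho(L)$. For
$i\le n$, the probability that $Q_i\in L$ but $P_i\notin L_n$ is at most
$1/n$. Combining this with \eqref{variance} and \eqref{upper}, we find that
whenever $[W]\supseteq L_n$,
\[
\E\bigl(\tilde\nu(L)-F(W)\bigr)^+\le
\frac1{2\sqrt n}+\frac1n+\frac1{\sqrt n}\le\frac3{\sqrt n}.
\]
Let $W$ be the finite set of length-$l$ prefixes of elements of $L_n$. As
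$l\to\infty$, the values $F(W)$ decrease to $G_n$. Hence
$\E(\tilde\nu(L)-G_n)^+\le3/\sqrt n$ for every $n$, and so
\begin{equation}\label{dominate}
\sup_nG_n\ge\tilde\nu(L)\quad\text{a.s.}
\end{equation}
There are only countably many sets $L$. Fix an outcome at which
$\tilde\nu(K)=1$ and \eqref{dominate} holds for all of them.

Let $\cW$ be any presentation of any open set $U$. If $V\subseteq\cW$ and
$L=K_j\cap[V]$, then $\rho(L_n)\subseteq U$, so that $L_n\subseteq[\cW]$.
By compactness, $L_n\subseteq[W]$ for some finite $W\subseteq\cW$, and then
$F(W)\ge G_n$. It follows that
$\sup_{W\subseteq\cW}F(W)\ge\tilde\nu(K_j\cap[V])$. Letting $j$ and $V$
increase gives
\[
\sup_{W\subseteq\cW}F(W)\ge\nu(U).
\]
Since $F$ and $F_0$ are monotone, $\min(F,F_0)$ codes $\nu$ at this
outcome. By \eqref{accept}, if $\nu\in\cU$ then $\min(F,F_0)\in\Acc$, and
hence $F\in\Acc$.
\end{proof}

\section{Proof of the Computable de~Finetti Theorem}\label{proof}

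We begin with the easy direction.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $O\subseteq S^n$ be open. Its preimage in $K^n$ is relatively open, so
Fubini's theorem, applied to the names $Q_1,\dots,Q_n$, gives
\[
\chi_n(O)=\int\Bigl(\int\cdots\int\mathbf 1_O(x_1,\dots,x_n)\,
\eta(dx_1)\cdots\eta(dx_n)\Bigr)\mu(d\eta).
\]
Each integration preserves lower semicomputability.
\end{proof}

For the converse we treat the second-countable case first, since it needs
only \eqref{variance}. We then pass to general spaces.

\subsection{Computable Topological Spaces}

The argument here is an effective version of the classical approach through
empirical measures (see, e.g., \cite{DiF}). A concentration bound is used
similarly for graphs in \cite{AAFRR}.

\begin{proof}[Proof of Theorem~\ref{main}(c), first assertion]
Given finite unions $U_1,\dots,U_k$ of basic open sets and rationals
$c_{ij}$, we must compute from below
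\[
a:=\Pr\Bigl(\bigcup_{i\le m}\bigcap_{j\le k}\{\nu(U_j)>c_{ij}\}\Bigr).
\]
For rational $\varepsilon>0$, put
\[
a_{n,\varepsilon}:=\Pr\Bigl(\bigcup_{i\le m}\bigcap_{j\le k}
\{\hat\nu_n(U_j)>c_{ij}+\varepsilon\}\Bigr).
\]
This event is a finite union of finite intersections of events
$\{X_l\in U_j\}$. So $a_{n,\varepsilon}$ is a c.e.\ real relative to
$\chi$, uniformly in all the data. By \eqref{variance} and Chebyshev's
inequality, with probability at least $1-k/(4n\varepsilon^2)$ we have
$|\hat\nu_n(U_j)-\nu(U_j)|\le\varepsilon$ for all $j$. Therefore
\[
\Pr\Bigl(\bigcup_i\bigcap_j\{\nu(U_j)>c_{ij}+2\varepsilon\}\Bigr)
-\frac{2k}{4n\varepsilon^2}
\le a_{n,\varepsilon}-\frac k{4n\varepsilon^2}\le a.
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that
$a=\sup_{n,\varepsilon}\bigl(a_{n,\varepsilon}-k/(4n\varepsilon^2)\bigr)$.
\end{proof}

\subsection{Computing from a Sampler}

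\begin{proof}[Proof of Theorem~\ref{main}(b)]
We are given a sampler $u\mapsto(P_i(u))_i$ and a name of an open set
$\cU\subseteq\M(S)$. Let $\Pi$ be the set of distributions of pairs
$(u,F)\in2^\omega\times\cF$ under which $u$ is uniform and \eqref{upper}
holds. We read $P_i(u)\in[W]$ as saying that the sampler eventually prints
a string in $W$ at the start of the $i$th name. Then $\hat F_n(W)$ is lower
semicomputable in $u$, and so $\Pi$ is effectively closed relative to the
sampler. By Theorem~\ref{key}, $\Pi$ is nonempty and
\[
\mu(\cU)=\min_{\pi\in\Pi}\pi\{F\in\Acc\}.
\]
By Section~\ref{minimization}, this is a c.e.\ real relative to the sampler
and the name of $\cU$. The algorithm makes no reference to $\rho$.
\end{proof}

\subsection{Spaces with an Analytic Set of Names}

When no sampler is given, we let the minimization range over possible names
as well. A \emph{tree} is a set of strings closed under prefixes. The trees
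form an effectively closed subset of a Cantor space.

\begin{proof}[Proof of Theorem~\ref{main}(c), second assertion]
Let $\iota\colon S\to[0,1]^\omega$ be a computable injection. An algorithm
for $\iota$ provides uniformly effectively closed sets
$H_w\supseteq\iota\rho[w]$ such that
$\bigcap_nH_{p|n}=\{\iota\rho(p)\}$ for $p\in\dom\rho$. From $\chi$ we
compute the distribution of $(\iota X_i)_i$ and a name $N$ of $\chi_1$.

Let $\Pi$ be the set of joint distributions of points
$y_i\in[0,1]^\omega$, trees $\Sigma_i$, and a function $F\in\cF$ such that
\begin{enumerate}
\item[(i)] $(y_i)_i$ is distributed as $(\iota X_i)_i$;
\item[(ii)] almost surely, $w\in\Sigma_i$ implies $y_i\in H_w$;
\item[(iii)] $\Pr\{\Sigma_i\cap W\ne\emptyset\}\ge c$ for all $i$ and all
$(W,c)\in N$;
\item[(iv)] \eqref{upper} holds with
$\frac1n\#\{i\le n:\Sigma_i\cap W\ne\emptyset\}$ in place of $\hat F_n(W)$.
\end{enumerate}
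This set is effectively closed relative to the name of $\chi$. It suffices
to show that $\mu(\cU)=\min_{\pi\in\Pi}\pi\{F\in\Acc\}$.

To attain the value $\mu(\cU)$, take $y_i:=\iota X_i$,
$\Sigma_i:=\{w:X_i\in\rho[w]\}$, and $F(W):=\nu(\rho[W])$. These are
measurable because each $\iota\rho[W]$ is analytic. Conditions (i) and (ii)
are clear. Condition (iii) follows from (N1) and outer regularity in
$[0,1]^\omega$, and (iv) follows from \eqref{variance}. Since $F$ codes
$\nu$, we have $\Pr\{F\in\Acc\}=\mu(\cU)$.

Now let $\pi\in\Pi$ be arbitrary. We claim that each $\Sigma_i$ a.s.\ has a
path in $\dom\rho$. The set of trees with such a path is analytic. So if
the claim fails, there is a compact set $\mathcal K$ of trees without such
a path, with $\pi\{\Sigma_i\in\mathcal K\}=\varepsilon>0$. Let $\cW$ be the
set of strings that belong to no tree in $\mathcal K$. For
$p\in\dom\rho$, the compact sets $\{\Sigma\in\mathcal K:p|n\in\Sigma\}$
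decrease to $\emptyset$, so some prefix of $p$ lies in $\cW$. Thus $\cW$
presents $S$, and there is a pair $(W,c)\in N$ with $W\subseteq\cW$ and
$c>1-\varepsilon$. This contradicts (iii).

Select a path $P_i\in\dom\rho$ through each $\Sigma_i$, measurably. By
(ii), $\iota\rho(P_i)=y_i$. Borel subsets of $S$ have analytic images under
$\iota$, so (i) implies that $(\rho(P_i))_i$ has distribution $\chi$. By
(iv), $F$ is an upper estimate for the names $P_i$. Theorem~\ref{key} now
gives $\pi\{F\in\Acc\}\ge\mu(\cU)$.
\end{proof}

\subsection{A Space on Which the Distribution Does Not Suffice}

The following space has a computable injection into $[0,1]^\omega$, so it
also shows that analyticity cannot be dropped from part (c). Its
construction uses the axiom of choice.

\begin{proof}[Proof of the last assertion of Theorem~\ref{main}]
List the compact subsets of $2^\omega\times(2^\omega)^\omega$ of positive
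uniform measure in order type $2^{\aleph_0}$. The first projection of each
has cardinality $2^{\aleph_0}$. By transfinite recursion, choose from each
a point $(\theta,(r_i)_i)$ whose first coordinate has not been used before.
Let $Y$ consist of all the resulting pairs $(\theta,r_i)$. Then every
section $Y_\theta=\{r:(\theta,r)\in Y\}$ is countable, while
\[
Y^*:=\{(\theta,(r_i)_i):(\theta,r_i)\in Y\text{ for all }i\}
\]
has outer measure one.

Let $S$ consist of a point $a$ and all pairs $(\sigma,\tau)$ of binary
strings of equal length. Names are triples $(\theta,r,n)$, where
$n\in\omega\cup\{\infty\}$ is coded by $1^n0^\omega$ or $1^\omega$. For
finite $n$, the triple names $(\theta|n,r|n)$. For $n=\infty$, it names $a$
if $(\theta,r)\in Y$, and is not a name otherwise. Every singleton other
than $\{a\}$ is clopen, so $S$ is Hausdorff.

Let $\nu_\sigma$ be uniform on the pairs with first coordinate $\sigma$.
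For finite $n$, let $\mu^n$ be uniform on $\{\nu_\sigma:|\sigma|=n\}$, and
let $\mu^\infty$ be the point mass at $\delta_a$. Let $\chi^n$ be the
corresponding exchangeable distributions. For uniform
$(\theta,(r_i)_i)$, the set
\[
\bigl\{(W,c):c<\Pr\{((\theta,r_i,n))_{i\le k}\in[W]\}\bigr\}
\]
names the $k$th marginal of $\chi^n$. This is clear for finite $n$. For
$n=\infty$, let $\cW$ present an open set $O\subseteq S^k$. The event
$\{((\theta,r_i,\infty))_{i\le k}\in[\cW]\}$ contains $Y^*$ if
$(a,\dots,a)\in O$, and is disjoint from $Y^*$ otherwise. Its probability
is accordingly $1$ or $0$, as required. For fixed $W$, the displayed
probability is the same for all large $n\le\infty$. So suitable names of
$\chi^n$ converge to a name of $\chi^\infty$.

We claim that $\mathcal C:=\{\nu_\sigma:\sigma\in2^{<\omega}\}$ is closed in
$\M(S)$. Suppose that names of $\nu_{\sigma_j}$ converge to a name of
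$\eta$. By (N2), the masses of all points other than $a$ converge. If some
string occurs infinitely often among the $\sigma_j$, then
$\eta\in\mathcal C$. Otherwise $\eta=\delta_a$, and we may assume that
$\sigma_j\to\theta\in2^\omega$.

To rule out this case, we choose a depth $d(y)$ for each $y\in Y$. If
$y=(\theta,r)$ and $r$ is the $k$th element of $Y_\theta$, with $k\ge1$,
put $d(y):=k+1$. If $y=(\theta',r)$ with $\theta'\ne\theta$, take $d(y)$ so
large that no $\sigma_j$ extends $\theta'|d(y)$. Let $U$ consist of $a$ and
all pairs that extend $y|d(y)$ for some $y\in Y$. Then $U$ is open, and
$\nu_{\sigma_j}(U)\le\sum_{k\ge1}2^{-k-1}=1/2$ for all $j$. This
contradicts (N2), and proves the claim.

The open complement of $\mathcal C$ has measure $0$ under each $\mu^n$ with
$n$ finite, and measure $1$ under $\mu^\infty$. By (N2), no continuous map
on names realizes $\chi\mapsto\mu$.
\end{proof}

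\section{Exchangeability in Probabilistic Functional Programming Languages}
\label{programs}

A sampler models a procedure that may remember its earlier calls. A
stateless sampler models a closure that draws its shared randomness when it
is created and never modifies it. We now determine when the first can be
replaced by the second.

\subsection{Code Transformations}

\begin{proof}[Proof of Theorem~\ref{state}(a)]
Compute a name of $\mu$ by Theorem~\ref{main}(c). Apply
Lemma~\ref{sampling} to $\mu$, with coins $u$, to produce a name of a
random measure. Apply the lemma again to that name, with coins $v$, and
call the output $g(u,v)$. Both applications are legitimate: $\mu$ is
concentrated on the analytic set $\{\rho_*m:m(K)=1\}$, and each member of
that set is concentrated on the analytic set $\rho(K)$.
\end{proof}

If $S$ is admissibly represented and second countable, then $\R\times S$
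is a computable topological space relative to an oracle. So this also
proves the ``if'' direction of Theorem~\ref{state}(b).

\subsection{The Necessity of a Countable Basis}

Embed $2^\omega\times2^\omega$ in $\R$ as the middle-thirds Cantor set. We
use sequences of the form
\begin{equation}\label{form}
X_i=\bigl(T,\,C_i,\,h(T,C_i)\bigr),
\end{equation}
where $T,C_1,C_2,\dots$ are independent and uniform in $2^\omega$ and $h$
takes values in $S$. Such a sequence is exchangeable. The outputs of a
stateless sampler for it can be decoded continuously as triples
$(T',C'_j,P'_j)$, where $T'$ is common to all outputs, the $C'_j$ are a.s.\
distinct, and $P'_j$ is a name of a point of $S$. The letters $t$ and $d$
denote cylinders in $2^\omega$.

The idea is that a stateless sampler must commit itself on many disjoint
cylinders at once. Changing $h$ on a single one of them, chosen at random,
can be hidden in a rare event.

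\begin{lemma}[Commitment]\label{commit}
Suppose that the first output of a stateless sampler for \eqref{form} lies
in $t\times d\times[w]$ with positive probability. For each $M$ there are
disjoint cylinders $d_1,\dots,d_M\subseteq d$ such that
\begin{equation}\label{spread}
\Pr\bigl\{(T',C'_j,P'_j)\in t\times d_j\times[w]\text{ for all }j\le M\bigr\}>0.
\end{equation}
\end{lemma}

\begin{proof}
The outputs are i.i.d.\ given the shared coins, so with positive
probability the first $M$ all lie in $t\times d\times[w]$. Their second
coordinates are a.s.\ distinct, and there are only countably many choices
of cylinders that separate them.
\end{proof}

\begin{lemma}[Concealment]\label{conceal}
Let $d_1,\dots,d_M$ be disjoint, let $s/M\le\varepsilon<1$, and let
$\mathcal G$ be a $\sigma$-algebra for which the $C_i$ are measurable. On
an extension of the probability space there are a uniform
$J\in\{1,\dots,M\}$ and an event $E$ of probability $\varepsilon$, each
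independent of $\mathcal G$, such that $E$ occurs whenever $C_i\in d_J$ for
some $i\le s$.
\end{lemma}

\begin{proof}
Choose $J$ independently of $\mathcal G$. Given $\mathcal G$, the event
that $C_i\in d_J$ for some $i\le s$ has probability
$b\le s/M\le\varepsilon$. Let $E$ occur if that event occurs or if a
further coin, of bias $(\varepsilon-b)/(1-b)$, lands heads. Then
$\Pr[E\mid\mathcal G]=\varepsilon$.
\end{proof}

We always take $M=2^\ell$. Let $j_m(T)\in\{1,\dots,M\}$ be the number coded
by digits $m+1,\dots,m+\ell$ of $T$, and let $T^{(m)}$ be $T$ with those
digits overwritten by the code of $J$. Since $J$ is independent of $T$ and
the $C_i$, replacing $T$ by $T^{(m)}$ does not change their joint
distribution.

\begin{proof}[Proof of Theorem~\ref{state}(b), ``only if'']
A \emph{simple input} is a locally constant
$h\colon2^\omega\times2^\omega\to S$ together with a joint distribution
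$\kappa$ of $(T,(C_i,P_i)_i)$. Here $T$ and the $C_i$ are as in
\eqref{form}, and each $P_i$ is a name of $h(T,C_i)$ drawn from a fixed
finite set of names.

Suppose that $\R\times S$ admits elimination of state. Composing with
Lemma~\ref{sampling}, we obtain a continuous map $\Phi$ from names of such
$\kappa$ to stateless samplers for \eqref{form}. A statement of the form
\eqref{spread} is witnessed by a finite part of the stateless sampler, and
hence by a finite prefix of the name of $\kappa$. Every simple input in a
small enough weak neighborhood of $\kappa$ has a name with that prefix.
Thus \eqref{spread}, once true for some name of $\kappa$, is true for some
name of every nearby simple input. We call this property
\emph{persistence}.

For each string $w$, let $Z_w$ be the set of $z\in S$ with the following
property: for some simple input $(h,\kappa)$ and some name of $\kappa$, the
first output of $\Phi$ satisfies $h(T',C'_1)=z$ and $P'_1\in[w]$ with
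positive probability. We show that the sets $Z_w$ form a basis.

If $U$ is open and $\rho[w]\subseteq U$, then $Z_w\subseteq U$. Indeed, for
$z\notin U$ the event that $h(T',C'_1)=z$ and $\rho(P'_1)\in U$ is null,
because the output has the distribution \eqref{form}. Next, given $z\in U$,
take $h$ constantly equal to $z$. Then $\rho(P'_1)\in U$ a.s., so $P'_1$
a.s.\ has a prefix $w$ with $\rho[w]\subseteq U$. Some such $w$ occurs with
positive probability, and $z\in Z_w\subseteq U$.

It remains to show that $Z_w$ is open. Let $q_m\to q$ in $\dom\rho$, with
$z:=\rho(q)\in Z_w$. We must show that $z_m:=\rho(q_m)\in Z_w$ for all
large $m$. Choose a witness $(h,\kappa)$, and a rectangle $t\times d$ on
which $h=z$, such that the first output lies in $t\times d\times[w]$ with
positive probability. We modify the input twice.

\emph{First modification.} Let $E$ be an event of probability
$\varepsilon>0$, independent of $(T,(C_i,P_i)_i)$. Put
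\[
\bar P_i:=\begin{cases}
q&\text{if $(T,C_i)\in t\times d$, and either $i>s$ or $E$ occurs,}\\
P_i&\text{otherwise.}
\end{cases}
\]
Let $\bar\kappa$ be the distribution of $(T,(C_i,\bar P_i)_i)$. Then
$(h,\bar\kappa)$ is a simple input, and $\bar\kappa\to\kappa$ weakly as
$s\to\infty$ and $\varepsilon\to0$. By persistence, we may fix $s$,
$\varepsilon$, and a name of $\bar\kappa$ for which the first output still
lies in $t\times d\times[w]$ with positive probability. Choose
$M=2^\ell\ge s/\varepsilon$. Lemma~\ref{commit} gives
$d_1,\dots,d_M\subseteq d$ such that \eqref{spread} holds for this name.

\emph{Second modification.} Realize $E$ together with $J$ as in
Lemma~\ref{conceal}, with $\mathcal G$ generated by $(T,(C_i,P_i)_i)$. This
does not change $\bar\kappa$, and it ensures that
\begin{equation}\label{frozen}
T\in t\text{ and }C_i\in d_J\quad\text{imply}\quad\bar P_i=q.
\end{equation}
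Take $m$ so large that $t$ and $h$ depend only on the first $m$ digits of
$T$. Let $h_m$ equal $z_m$ on the clopen set
\[
R_m:=\{(T,C):T\in t\text{ and }C\in d_{j_m(T)}\},
\]
and equal $h$ elsewhere. Put $P_i^{(m)}:=q_m$ if $(T^{(m)},C_i)\in R_m$,
and $P_i^{(m)}:=\bar P_i$ otherwise. The distribution $\kappa_m$ of
$(T^{(m)},(C_i,P_i^{(m)})_i)$ forms a simple input with $h_m$. As
$m\to\infty$ we have $T^{(m)}\to T$, and by \eqref{frozen} also
$P_i^{(m)}\to\bar P_i$ for every $i$. Hence $\kappa_m\to\bar\kappa$ weakly.

By persistence, for all large $m$, \eqref{spread} holds for some name of
$\kappa_m$. On the event in \eqref{spread}, the output with index
$j=j_m(T')$ lies in $R_m\times[w]$. The outputs are identically
distributed, so the first output lies in $R_m\times[w]$ with positive
probability. Therefore $z_m\in Z_w$.
\end{proof}

\subsection{Random Polynomials and Functionals}

Theorem~\ref{state}(b) excludes a uniform transformation. For our two
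examples, we now find a single program that cannot be transformed by any
means.

In $\R[x]$, put $z_{k,m}:=2^{-m}x^k$. In $C(\omega^\omega,\omega)$, let
$z_{k,m}$ be the indicator of the cylinder determined by $k$ zeros followed
by $m+1$. Both spaces have the following properties.
\begin{enumerate}
\item[(F1)] There are uniformly computable names $q_n$ of $0$ and, for
$k\le n$, names $q_{n,k,m}$ of $z_{k,m}$, such that $q_{n,k,m}$ and $q_n$
agree on their first $m$ entries.
\item[(F2)] There is a decidable set $\mathcal E$ of pairs $(w,k)$, with
$k\ge1$, such that $z_{k,m}\notin\rho[w]$ for all $(w,k)\in\mathcal E$ and
all $m$. Every name of $0$ has a prefix $w$ with $(w,k)\in\mathcal E$ for
some $k$.
\end{enumerate}
For polynomials, $q_n$ and $q_{n,k,m}$ use the degree bound $n$, and
$(w,k)\in\mathcal E$ when $w$ gives a degree bound less than $k$. For
functionals, $q_n$ lists $(0^{n+1},0)$ and then the pairs
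$(0^k{}^\frown(j+1),0)$ for $k\le n$, in order of increasing $j$. The name
$q_{n,k,m}$ changes one of these values to $1$. Here $(w,k)\in\mathcal E$
when $w$ lists $(0^l,0)$ for some $l\le k$.

\begin{proof}[Proof of Theorem~\ref{state}(c)]
It suffices to work in $2^\omega\times2^\omega\times S$, because this space
embeds computably in $S$ as a closed set, with a computable inverse on its
image. For polynomials, store the two binary sequences in the constant
coefficient and multiply the given polynomial by $x$. For functionals,
store them on the cylinder $[0]$ and store the given functional on each
cylinder $[n+1]$.

We construct a computable distribution $\kappa$ of $(T,(C_i,P_i)_i)$ whose
values have the form \eqref{form}. By Lemma~\ref{sampling}, it has a
computable sampler. Let $t_e$ be the cylinder determined by $0^e1$. We
define the conditional distribution $\kappa_e$ given $T\in t_e$ so as to
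defeat the $e$th program.

The default $\kappa_e^*$ has $h=0$ and $P_i=q_{G+i}$, where $G$ is
independent of $T$ and the $C_i$, and $\Pr\{G\ge k\}=2^{-k}$ for $k\ge0$.
In stages $m=e+1,e+2,\dots$, search for
\begin{itemize}
\item a pair $(w,k)\in\mathcal E$ and a number $M=2^\ell\ge k2^k$,
\item disjoint cylinders $d_1,\dots,d_M$, and
\item finite coin strings witnessing \eqref{spread}, with $t=t_e$, for the
$e$th program run as a stateless sampler.
\end{itemize}
If the search never succeeds, put $\kappa_e:=\kappa_e^*$.

Suppose that it succeeds at stage $m$. Apply Lemma~\ref{conceal} with $s=k$
and $\varepsilon=2^{-k}$, and with $\mathcal G$ generated by $T$ and the
$C_i$. Draw $G$ from its distribution conditioned on $G\ge k$ if $E$
occurs, and conditioned on $G<k$ otherwise. Then $G$ has its default
distribution and is independent of $\mathcal G$. Moreover, $C_i\in d_J$
implies $G+i\ge k$. Let $\kappa_e$ be the distribution of
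$(T^{(m)},(C_i,P_i)_i)$, where
\[
P_i:=\begin{cases}q_{G+i,k,m}&\text{if }C_i\in d_J,\\
q_{G+i}&\text{otherwise.}\end{cases}
\]
Its values have the form \eqref{form}, with $h(T,C)=z_{k,m}$ if
$C\in d_{j_m(T)}$ and $h(T,C)=0$ otherwise.

This distribution is computable from the outcome of the search. By (F1), it
agrees with $\kappa_e^*$ on events that involve only the first $m$ entries
of each coordinate. So to compute the probability of a cylinder of depth
$n$, it suffices to run the search through stage $n$. Thus $\kappa_e$ is
computable uniformly in $e$, and $\kappa:=\sum_e2^{-e-1}\kappa_e$ is
computable.

Suppose that the $e$th program is a stateless sampler for this sequence. If
the search never succeeds, then $P'_1$ a.s.\ names $0$ when $T'\in t_e$. By
(F2) and Lemma~\ref{commit}, the search does succeed, which is a
contradiction. So it succeeds at some stage $m$, and \eqref{spread} holds.
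On the event in \eqref{spread}, the output with index $j=j_m(T')$ must
a.s.\ name $z_{k,m}$. But its name lies in $[w]$, contrary to (F2).
\end{proof}

\subsection{Partial and Total Values}

Parts (a) and (c) of Theorem~\ref{state} both bear on higher types. In the
Scott-domain semantics, every finite type is a computable topological
space. State can therefore be eliminated whenever the \emph{partial}
objects that a procedure returns are exchangeable. In our counterexample,
only the \emph{total} functionals are exchangeable, since the $i$th one is
delivered with a modulus of continuity that grows with $i$. This weaker
symmetry suffices to compute the de~Finetti measure, but not to remove the
state.

Two questions are not settled here. We have not classified the spaces that
admit elimination of state without the auxiliary real coordinate. Also, the
names of $C(\omega^\omega,\omega)$ do not form an analytic set, so for that
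space we have computed $\mu$ from a sampler but not from $\chi$ alone.

\end{document}
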